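# The compressible Navier–Stokes–Vlasov–Fokker–Planck system with large oscillations, vacuum and polynomial velocity tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and sharp decay for the three-dimensional compressible Navier–Stokes–Vlasov–Fokker–Planck system with density-dependent friction. Only an $L^2$ energy and the critical norm $\|u_0\|_{\dot B^{1/2}_{2,1}}$ are assumed small. The fluid density may be large, discontinuous or zero on open sets. The particle distribution needs no derivatives and may have polynomial tails. For regular data without vacuum the solution is strong and unique, however large the higher norms are.

## 1. Introduction

For $x,v\in\mathbb R^3$ we consider

$$
\begin{aligned}
&\partial_tF+v\cdot\nabla_xF=n\operatorname{div}_v\big((v-u)F+\nabla_vF\big),\\
&\partial_tn+\operatorname{div}(nu)=0,\\
&\partial_t(nu)+\operatorname{div}(nu\otimes u)-\Delta u+\nabla P(n)=n\int(v-u)F\,dv,
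\end{aligned}\tag{1.1}
$$

where $P(n)=c_0n^\gamma$, $c_0>0$ and $\gamma\ge1$. The equilibrium is $(F,n,u)=(M,1,0)$, with $M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

### Known results

Put $f_0=(F_0-M)/\sqrt M$.

- Li, Mu and Wang [1] proved global well-posedness when $\|f_0\|_{H^4_{x,v}}+\|(n_0-1,u_0)\|_{H^4}$ is small, with a non-optimal $L^\infty$ decay rate.
- Li, Ni and Wu [2] replaced $H^4$ by $H^2$. For $L^1$ data they obtained the $L^2$ rate $t^{-3/4}$, and the rate $t^{-5/4}$ for gradients.
- Li, Ni and Wang [3] treated small $H^3$ data uniformly in the viscosity. They obtained the inviscid limit and optimal rates for $L^q$ data with $1\le q<6/5$.
- For friction independent of $n$, Li and Shou [4] reached critical regularity. They assume that $n_0-1$ is small in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$, $u_0$ in $\dot B^{1/2}_{2,1}$, and $f_0$ in $\dot B^{1/2}_{2,1}L^2_v$.

All four results require a continuous density uniformly close to $1$, a Gaussian velocity weight, and smallness of a norm of $f_0$ with positive regularity. Large-data results are known in one dimension [5], and for weak solutions in bounded domains with friction independent of $n$ [6]. For the fluid equations alone, small-energy theories with discontinuities, or with large oscillations and vacuum, are due to Hoff [7] and Huang, Li and Xin [8]. To our knowledge there has been no such theory for (1.1).

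### The new result

Let $\langle v\rangle=(1+|v|^2)^{1/2}$ and

$$Y(t)=\|n-1\|_{L^2}^2+\|\sqrt n\,u\|_{L^2}^2+\|\langle v\rangle^6(F-M)\|_{L^2_{x,v}}^2 .$$

Write $Y_0$ for its value on the data. We call the data *regular* if

$$n_0-1,\ u_0\in H^2,\quad \inf n_0>0,\quad \langle v\rangle^6(F_0-M)\in L^2_vH^2_x,\quad 0\le\langle v\rangle^{12}F_0\in L^\infty .$$

A solution on $[0,T]$ is *strong* if $\inf n>0$, $0\le\langle v\rangle^{12}F\in L^\infty$, and

$$n-1,\ u\in C_tH^2,\quad u\in L^2_tH^3,\quad \langle v\rangle^6(F-M)\in C_tL^2_vH^2_x,\quad \langle v\rangle^6\nabla_v(F-M)\in L^2_tL^2_vH^2_x .$$

**Theorem 1.** For every $K\ge2$ there are $\varepsilon,c,C>0$, depending only on $K,c_0,\gamma$, with the following property. Suppose that $F_0\ge0$, $u_0\in L^2$ and

$$0\le n_0\le K,\qquad \|\langle v\rangle^8(F_0-M)\|_{L^6_{x,v}}\le K,\qquad Y_0+\|u_0\|_{\dot B^{1/2}_{2,1}}<\varepsilon. \tag{1.2}$$

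Then (1.1) has a global distributional solution with these data such that the following hold, outside a null set of times.

**(a) Stability.** We have $F\ge0$, $0\le n\le2K$, $|\{n(t)<\frac12\}|\le CY_0e^{-ct}$, and

$$\sup_tY(t)+\int_0^\infty\|\nabla u\|_{L^2}^2\,dt\le CY_0^{2/3},\qquad\int_0^\infty\|u\|_{L^\infty}^2\,dt\le1 .$$

**(b) Sharp decay.** $Y(t)\to0$ as $t\to\infty$. If $n_0-1$, $n_0u_0$ and $\int\langle v\rangle^3|F_0-M|\,dv$ belong to $L^q$ for some $1\le q<2$, then

$$Y(t)\le C'(1+t)^{-3(1/q-1/2)} .$$

If $q=1$ and the total momentum $\int(n_0u_0+\int vF_0\,dv)\,dx$ is nonzero, then also $Y(t)\ge c'(1+t)^{-3/2}$. Here $C',c'>0$ depend on the data.

**(c) Regularity, with vacuum allowed.** If $\langle v\rangle^{12}F_0\in L^\infty$, $\nabla u_0\in L^2$ and $\nabla n_0\in L^2\cap L^4$, then on every finite time interval

$$\langle v\rangle^{12}F\in L^\infty,\quad\nabla n\in L^\infty_t(L^2\cap L^4),\quad\nabla u\in L^\infty_tL^2\cap L^2_tH^1\cap L^1_tL^\infty .$$

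**(d) Well-posedness.** If the data are regular, the solution is strong on every $[0,T]$ and is the unique strong solution. Moreover $n\ge\frac12\inf n_0$ and $\|n(t)-1\|_{L^\infty}\to0$.

The threshold $\varepsilon$ does not depend on $\inf n_0$ or on the additional norms in (b)–(d).

**Comparison.** Since $H^2(\mathbb R^6)\subset L^6$, data that are small in the norms of [1, 2, 3] satisfy (1.2). Those of [1] are also regular.

The converse fails. Take $\phi_1,\phi_2,\phi_3\in C_c^\infty$ with $\phi_1\ge-1$, $\phi_2$ vector-valued and $\phi_3\ge0$, and set

$$n_0=1+\phi_1(x/\lambda),\qquad u_0=\lambda^{-1/2}\phi_2(x/\lambda),\qquad F_0=M+\phi_3(x/\lambda)\langle v\rangle^{-12}.$$

These data satisfy (1.2) for small $\lambda$, and they are regular if $\min\phi_1>-1$. All three amplitudes can be arbitrarily large, and $f_0\notin L^2$ if $\phi_3\ne0$.

**Smallness of the entropy alone.** Suppose that $0\le n_0\le K$, $0\le F_0\le K\langle v\rangle^{-12}$ and $\|\nabla u_0\|_{L^2}\le K$. Then it suffices that the relative entropy

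$$\mathcal H_0=\int\Big(\tfrac12n_0|u_0|^2+\Pi(n_0)\Big)+\iint\Big(F_0\log\frac{F_0}M-F_0+M\Big),\qquad\Pi(n)=n\int_1^n\frac{P(s)-P(1)}{s^2}\,ds,$$

be small in terms of $K$. Indeed, the last integrand of $\mathcal H_0$ dominates $(\sqrt{F_0}-\sqrt M)^2$, so $Y_0\le C\mathcal H_0$. The other conditions follow from $\|\langle v\rangle^8(F_0-M)\|_6^6\le CY_0$ and

$$\|u_0\|_{\dot B^{1/2}_{2,1}}^2\le CK\|u_0\|_2\le CK\big(\|n_0u_0\|_2+\|n_0-1\|_3\|u_0\|_6\big).$$

We do not claim uniqueness for non-regular data, time-uniform bounds on higher Sobolev norms, or uniformity in the viscosity.

### Method

From fluid mechanics we use Hoff's effective flux and material derivative estimates [7], the commutator form of the density equation of Lions and Desjardins [9, 10], and frequency splitting of the initial velocity as in Zhang [11] and Danchin–Wang [12]. The splitting of the Fokker–Planck operator follows Gualdani, Mischler and Mouhot [13]. The cross terms in Section 5 are Kawashima-type functionals, as used in [14].

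The coupling creates two further difficulties.

1. The kinetic dissipation vanishes in the vacuum. We show that the low-density region shrinks exponentially in measure, and that this is enough.
2. Differentiating the drag brings in $\nabla n$, which obstructs the usual Lipschitz bound for $u$. We avoid differentiating it. The maximum principle and parabolic smoothing miss the Lipschitz bound by a logarithm, and velocity averaging removes that loss.

## 2. Linear tools

We write $\|\cdot\|_q$ for $L^q$ norms, $\|\cdot\|=\|\cdot\|_2$, $\|\phi\|_{(k)}=\|\langle v\rangle^k\phi\|_{L^2_{x,v}}$, and $\|\cdot\|_{M,q}$ for the norm of $L^q(M\,dx\,dv)$. Set

$$\mathcal T=\partial_t+v\cdot\nabla_x,\qquad\dot z=z_t+u\cdot\nabla z,\qquad R_{ij}=\partial_i\partial_j\Delta^{-1},$$

$$\sigma=n-1,\quad m=nu,\quad p=P(n)-P(1),\quad\varphi=F-M,\quad a=\int\varphi\,dv,\quad b=\int v\varphi\,dv .$$

The drag is $nr$, where $r=b-u-au$. Unless stated otherwise, $C$ and $c$ depend only on $K,c_0,\gamma$ and may change from line to line.

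For $0\le n\le2K$ we have $\Pi(n)\sim\sigma^2$, $c_0\sigma^2\le\sigma p\le C\sigma^2$ and $|p-\gamma c_0\sigma|\le C\sigma^2$. The continuity equation gives

$$\frac d{dt}\int\Pi=-\int p\operatorname{div}u,\qquad p_t=-\operatorname{div}(pu)-\big((\gamma-1)p+\gamma c_0\big)\operatorname{div}u. \tag{2.1}$$

We use the Calderón–Coifman–Meyer commutator estimate [15] (see also [9, 10]):

$$\|\nabla[f,R_{ij}]h\|_q\le C\|\nabla f\|_{q_1}\|h\|_{q_2},\qquad\tfrac1q=\tfrac1{q_1}+\tfrac1{q_2},\quad1<q,q_1,q_2<\infty. \tag{2.2}$$

We also use the standard bounds

$$\|\Delta^{-1}\operatorname{div}h\|_\infty\le C\|h\|_2^{1/3}\|h\|_4^{2/3},\qquad\|R_{ij}h\|_\infty\le C(1+\|h\|_2+\|h\|_\infty)\log(e+\|\nabla h\|_4). \tag{2.3}$$

### The kinetic equation

Let $L_u\phi=\operatorname{div}_v(\nabla_v\phi+(v-u)\phi)$. Suppose that $n,u$ are bounded and $\inf n>0$. The equation

$$\mathcal T\phi=nL_u\phi+\operatorname{div}_vH, \tag{2.4}$$

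possibly with a bounded zeroth-order term and an $L^2$ source, is uniquely solvable in the class $\phi\in C_tL^2$, $\nabla_v\phi\in L^2_tL^2$, with weight $\langle v\rangle^{2k}$ or $M^{-1}$. This is the usual variational theory, as in [16, Appendix A]. Existence follows from the energy estimate by smoothing the coefficients. The chain rule, and with it uniqueness and comparison, follows by mollifying in $x$ (which commutes with $\mathcal T$) and cutting off in $v$.

For $W=\langle v\rangle^\ell$ and $q\ge2$, integration by parts in $v$ gives

$$
\begin{aligned}
q\int|\phi|^{q-2}\phi\,(L_u\phi)W={}&-q(q-1)\int|\phi|^{q-2}|\nabla_v\phi|^2W\\
&+\int|\phi|^q\big(\Delta W-(v-u)\cdot\nabla W+3(q-1)W\big).
\end{aligned}\tag{2.5}
$$

Hence solutions of (2.4) satisfy

$$\frac d{dt}\|\phi\|_{(k)}^2+c\|\nabla_v\phi\|_{(k)}^2\le C(1+\|u\|_\infty^2)\|\phi\|_{(k)}^2+C\|H\|_{(k)}^2, \tag{2.6}$$

with constants depending on $k$, $\inf n$ and $\sup n$.

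The function $\varphi$ solves (2.4) with $H=-mM$. Since $L_u\langle v\rangle^{-12}\le C(1+|u|)\langle v\rangle^{-12}$, comparison gives

$$0\le\langle v\rangle^{12}F\le C\big(1+\|\langle v\rangle^{12}F_0\|_\infty\big)\exp\Big(C\sup n\int_0^t(1+\|u\|_\infty)\Big), \tag{2.7}$$

with an absolute constant $C$.

The next lemma is a weighted form of the DiPerna–Lions averaging lemma [17].

**Lemma 2.** If $\mathcal T\varphi=\operatorname{div}_vH$ on $[0,T]$, then

$$\int_0^T\|(a,b)\|_{H^{1/4}}^2\le C_T\Big(\sup_t\|\varphi\|_{(3)}^2+\int_0^T\|H\|_{(3)}^2\Big).$$

*Proof.* Extend $\varphi$ to all times by free transport and multiply by a time cutoff. This adds a source $H_0$, controlled by $\sup_t\|\varphi\|_{(3)}$. Take the Fourier transform in $(t,x)$. For $|\xi|\ge1$ put $\lambda=|\xi|^{1/2}$ and $d=\lambda+i(\tau+v\cdot\xi)$. Then

$$\hat\varphi=d^{-1}(\lambda\hat\varphi+\hat H_0+\operatorname{div}_v\hat H),\qquad\int\langle v\rangle^{-4}|d|^{-2}\,dv\le\frac C{\lambda|\xi|}.$$

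Integration by parts and the Cauchy–Schwarz inequality give

$$|(\hat a,\hat b)|\le C(\lambda|\xi|)^{-1/2}\big(\lambda+1+|\xi|/\lambda\big)\,\|\langle v\rangle^3(\hat\varphi,\hat H_0,\hat H)\|_{L^2_v}.$$

The prefactor is at most $C|\xi|^{-1/4}$. The frequencies $|\xi|\le1$ are controlled directly by $\|\varphi\|_{(3)}$. ∎

### The momentum equation

Put $\Lambda(t)=\|u\|_\infty^2+\|\nabla u\|_3^2$.

**Lemma 3.** Let $(n,u)$ come from a strong solution on $[0,T]$ with $n\le2K$ and $\int_0^T\Lambda\le1$. Let $z(t)=U(t,s)z_0$ solve $n\dot z=\Delta z$, $z(s)=z_0$. With time norms over $(s,T)$,

$$\|\sqrt nz\|_{L^\infty L^2}+\|\nabla z\|_{L^2L^2}\le C\|\sqrt{n(s)}z_0\|, \tag{2.8}$$

$$\|z\|_{L^2L^\infty}+\|\nabla z\|_{L^2L^3}+\|\nabla^2z\|_{L^{4/3}L^2}+\|\nabla z\|_{L^1L^\infty}\le C\|z_0\|_{\dot B^{1/2}_{2,1}}, \tag{2.9}$$

$$\|\nabla z\|_{L^\infty L^2\cap L^1L^\infty}+\|\nabla^2z\|_{L^2L^2\cap L^1L^4}\le C_T\|\nabla z_0\|, \tag{2.10}$$

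$$\|\nabla z\|_{L^1L^\infty}\le C_T\|z_0\|_\infty^{1/3}\|z_0\|_{H^{1/4}}^{2/3}. \tag{2.11}$$

The constants do not depend on $\inf n$.

*Proof.* By density we may take $z_0\in H^2$. Put

$$N_0=\|\sqrt nz\|,\quad N_1=\|\nabla z\|,\quad N_2=\|\sqrt n\dot z\|,\quad N_3=\|\nabla\dot z\|.$$

The equation gives $\|\nabla z\|_6+\|\nabla^2z\|\le CN_2$ and $\|\nabla^2z\|_6\le CN_3$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ to it gives

$$n\ddot z=\Delta\dot z+\partial_k\big(\operatorname{div}u\,\partial_kz-(\partial_ku_j+\partial_ju_k)\partial_jz\big).$$

Test the original equation with $z$ and with $\dot z$, and the last equation with $\dot z$. This yields

$$(N_j^2)'+N_{j+1}^2\le C\Lambda N_j^2,\qquad j=0,1,2.$$

Multiply by powers of $t-s$ and use Gronwall's lemma. By induction on $j$,

$$\sup_t(t-s)^{j-i}N_j^2+\int_s^T(t-s)^{j-i}N_{j+1}^2\,dt\le CN_i(s)^2,\qquad i\in\{0,1\},\ i\le j\le2.$$

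This proves (2.8) and the $L^\infty L^2$ and $L^2L^2$ parts of (2.10).

For $\tau\in2^{\mathbb Z}$ let $I_\tau=[s+\tau,s+2\tau]\cap[0,T]$. Split $z_0$ at frequency $\tau^{-1/2}$. Use $i=0$ for the high part and $i=1$ for the low part. Then

$$\|N_j\|_{L^2(I_\tau)}\le C\tau^{(1-j)/2}\mathsf k(\tau)\quad(j=1,2,3),\qquad\mathsf k(\tau):=\|\min(1,\sqrt\tau|\xi|)\hat z_0\|.$$

By the Gagliardo–Nirenberg inequalities,

$$\|z\|_\infty^2+\|\nabla z\|_3^2\le CN_1N_2,\qquad\|\nabla z\|_\infty^2\le CN_2N_3,\qquad\|\nabla^2z\|_4\le CN_2^{1/4}N_3^{3/4}.$$

So each norm on the left of (2.9), restricted to $I_\tau$, is at most $C\tau^{-1/4}\mathsf k(\tau)$. The sum over $\tau$ is at most $C\|z_0\|_{\dot B^{1/2}_{2,1}}$, which proves (2.9).

Similarly $\|\nabla^2z\|_{L^1(I_\tau;L^4)}\le C\tau^{-3/8}\mathsf k(\tau)$. Since $\mathsf k(\tau)\le C\tau^{1/2}\|\nabla z_0\|$, summing over $\tau\le T$ completes (2.10).

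Finally, the maximum principle gives $\|z\|_\infty\le\|z_0\|_\infty$, and $\|\nabla z\|_\infty\le C\|z\|_\infty^{1/3}\|\nabla^2z\|_6^{2/3}$. Hence

$$\int_{I_\tau}\|\nabla z\|_\infty\le C\|z_0\|_\infty^{1/3}\mathsf k(\tau)^{2/3}\le C\tau^{1/12}\|z_0\|_\infty^{1/3}\|z_0\|_{H^{1/4}}^{2/3}.$$

Summing over $\tau\le T$ proves (2.11). ∎

## 3. Estimates uniform in time

Consider a strong solution on $[0,T]$ whose data satisfy (1.2) with $\varepsilon\le1$. Let $X(t,x)$ be the flow of $u$, and put

$$\Theta(T)=\sup_{x,\ 0\le t_1\le t_2\le T}\frac{\big|\int_{t_1}^{t_2}(\operatorname{div}u-p)(t,X(t,x))\,dt\big|}{1+t_2-t_1},\qquad\eta=Y_0^{2/3}.$$

**Proposition 4.** If $\varepsilon=\varepsilon(K,c_0,\gamma)$ is small enough, then

$$\Theta(T)\le\min\{1/4,\ c_0/8\},\qquad\int_0^T\Lambda\le1, \tag{3.1}$$

and all estimates of this section hold on $[0,T]$.

*Proof.* Both left sides in (3.1) are continuous in $T$ and vanish at $T=0$. It therefore suffices to assume (3.1) and improve it.

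**Step 1: the density.** Along a trajectory,

$$\frac d{dt}\log n=-p-(\operatorname{div}u-p).$$

On a time interval where $n\ge K$ we have $p\ge c_0$, so $\log n$ increases by at most $1/4$. Thus $n\le2K$.

On an interval $[t_1,t_2]$ where $n\le3/4$ we have $-p\ge c_0/4$, so

$$n(t_2)\ge e^{-1/4}e^{c_0(t_2-t_1)/8}n(t_1).$$

Since $\frac34e^{-1/4}>\frac12$, a trajectory on which $n$ has once been at least $3/4$ never enters $V_t:=\{n(t)<1/2\}$ afterwards. So a trajectory ending in $V_t$ starts in $\{n_0<3/4\}$, and its Jacobian $n_0/n$ is at most $2e^{-c_0t/8}$. Consequently

$$\tfrac12\inf n_0\le n\le2K,\qquad|V_t|\le32\,Y_0e^{-c_0t/8}. \tag{3.2}$$

**Step 2: the polynomial tail.** There are $A>0$ and an indicator function $\chi$ of a ball in $v$ such that, for $(q,\ell)=(2,12)$ and $(6,48)$,

$$\Delta W-(v-u)\cdot\nabla W+3(q-1)W\le(-1+A\chi+C|u|^2)W.$$

This holds because $3(q-1)-\ell\le-9$. Define $\varphi_1$ by

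$$\mathcal T\varphi_1=n(L_u-A\chi)\varphi_1,\qquad\varphi_1(0)=F_0-M.$$

By (2.5), in both cases,

$$\frac d{dt}\iint|\varphi_1|^qW+\iint n\big(|\varphi_1|^{q-2}|\nabla_v\varphi_1|^2+|\varphi_1|^q\big)W\le C\Lambda\iint|\varphi_1|^qW. \tag{3.3}$$

The case $q=6$ gives $\|\langle v\rangle^8\varphi_1\|_6\le C$. Hölder's inequality then gives $\int_{V_t}\int\varphi_1^2\langle v\rangle^{12}\le C|V_t|^{2/3}$. So the case $q=2$ implies

$$\frac d{dt}\|\varphi_1\|_{(6)}^2+\tfrac12\|\varphi_1\|_{(6)}^2\le C\Lambda\|\varphi_1\|_{(6)}^2+C|V_t|^{2/3}.$$

By (3.2), Gronwall's lemma and interpolation,

$$\|\varphi_1\|_{(6)}^2\le C\eta e^{-ct},\qquad\|\langle v\rangle^6\varphi_1\|_4\le Ce^{-ct}. \tag{3.4}$$

**Step 3: the Gaussian part and the energy.** Let $S=An\chi\varphi_1/M$, and let $g$ be the solution in $L^2(M\,dx\,dv)$ of

$$M\mathcal Tg=n\operatorname{div}_v\big(M(\nabla_vg-u-ug)\big)+MS,\qquad g(0)=0. \tag{3.5}$$

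Uniqueness for (2.4) gives $\varphi=\varphi_1+Mg$. Hence

$$r=\int(\nabla_vg-u-ug)M\,dv+r_1,\qquad r_1=\int(v-u)\varphi_1\,dv.$$

Define

$$E=\int\big(\tfrac12n|u|^2+\Pi\big)+\tfrac12\|g\|_{M,2}^2,\qquad D=\|\nabla u\|^2+\iint n|\nabla_vg-u|^2M.$$

Test (3.5) with $g$, test the momentum equation with $u$, and add:

$$E'+D=\iint n(\nabla_vg-u)\cdot u\,gM+\iint SgM+\int m\cdot r_1.$$

We have $\|S\|_{M,2}\le C\|\varphi_1\|_{(6)}$ and $\|r_1\|\le C(1+\|u\|_\infty)\|\varphi_1\|_{(6)}$. Therefore

$$E'+\tfrac12D\le C(\Lambda+e^{-ct})E+C\eta e^{-ct},\qquad\|\sqrt nr\|^2\le C\big(D+\Lambda E+\eta e^{-ct}(1+\Lambda)\big). \tag{3.6}$$

Since $E(0)\le CY_0$ and $Y\le C(E+\eta e^{-ct})$, it follows that

$$\sup_t(E+Y)+\int_0^T\big(D+\|\sqrt nr\|^2\big)\le C\eta. \tag{3.7}$$

Next test (3.5) with $g^3$, first replacing $g^3$ by its linear continuation outside a large interval. We have

$$-3g^2\nabla_vg\cdot\big(\nabla_vg-u(1+g)\big)\le\tfrac34|u|^2g^2(1+g)^2.$$

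Together with (3.4), this gives

$$\frac d{dt}\|g\|_{M,4}^4\le C\Lambda\big(\|g\|_{M,2}^2+\|g\|_{M,4}^4\big)+Ce^{-ct}\|g\|_{M,4}^3.$$

Using also $\|m\|_4^2\le\|m\|_2\|m\|_\infty$, we conclude that

$$\|g\|_{M,4}+\|(a,b)\|_4\le C,\qquad\|nr\|_4\le C(1+\|u\|_\infty). \tag{3.8}$$

**Step 4: the velocity.** Put

$$u^L=U(t,0)u_0,\quad u^N=u-u^L,\quad y=\nabla\Delta^{-1}p,\quad w=u^N-y,\quad G=\operatorname{div}w=\operatorname{div}u^N-p.$$

Then

$$n\dot u^N-\Delta w=nr,\qquad u^N(0)=0. \tag{3.9}$$

Testing with $u^N_t=w_t+y_t$ gives

$$\frac12\frac d{dt}\|\nabla w\|^2+\|\sqrt nu^N_t\|^2=\int n(r-u\cdot\nabla u^N)\cdot u^N_t-\int Gp_t.$$

By (2.1),

$$-\int Gp_t=-\int pu\cdot\nabla G+(\gamma-1)\int pG\operatorname{div}u+\gamma c_0\int\operatorname{div}u^N\operatorname{div}u+\gamma c_0\frac d{dt}\int\Pi.$$

The first two terms are at most $C\|p\|_3\|\nabla u\|\|\nabla^2w\|$, and $\|p\|_3\le C$. By (3.9),

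$$\|\nabla^2w\|\le C\big(\|\sqrt nu^N_t\|+\|u\|_\infty\|\nabla u^N\|+\|\sqrt nr\|\big).$$

Also $\|\nabla u^N\|\le\|\nabla w\|+C\eta^{1/2}$. Hence

$$
\begin{aligned}
\frac d{dt}\Big(\tfrac12\|\nabla w\|^2-\gamma c_0\int\Pi\Big)+c\|\nabla^2w\|^2\le{}&C\Lambda(\|\nabla w\|^2+\eta)\\
&+C\big(\|\nabla u\|^2+\|\nabla u^L\|^2+\|\sqrt nr\|^2\big).
\end{aligned}\tag{3.10}
$$

Initially $\|\nabla w\|=\|p\|$. By (2.8), (3.7) and Gronwall's lemma,

$$\sup_t\big(\|\sqrt nu^N\|^2+\|\nabla u^N\|^2\big)+\int_0^T\big(\|\nabla u^N\|^2+\|\nabla^2w\|^2\big)\le C\eta. \tag{3.11}$$

The continuity equation gives

$$\frac d{dt}\int\sigma^6=-\int(5n+1)\sigma^5\,(p+G+\operatorname{div}u^L).$$

It follows that

$$\frac d{dt}\|\sigma\|_6+c\|\sigma\|_6\le C\big(\|\nabla^2w\|+\|\nabla^2u^L\|\big).$$

The right side is bounded in $L^2_t+L^{4/3}_t$ by (3.11) and (2.9). Young's convolution inequality gives $\|\sigma\|_{L^2L^6}\le C$, and therefore

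$$\|\nabla u^N\|_{L^2L^6}\le C. \tag{3.12}$$

Using (2.9) again,

$$\int_0^T\Lambda\le C\varepsilon^2+C\int_0^T\|\nabla u^N\|_2\|\nabla u^N\|_6\le C(\varepsilon^2+\eta^{1/2}). \tag{3.13}$$

**Step 5: the effective flux.** Define

$$\psi=\Delta^{-1}\operatorname{div}(nu^N),\qquad\zeta_1=[u_j,R_{ij}](nu^N_i),\qquad\zeta_2=\Delta^{-1}\operatorname{div}(nr),$$

and $\zeta=\zeta_1+\zeta_2-\operatorname{div}u^L$. Write (3.9) in conservative form and apply $\Delta^{-1}\operatorname{div}$. This gives $\dot\psi=G+\zeta_1+\zeta_2$, that is,

$$\operatorname{div}u-p=\dot\psi-\zeta. \tag{3.14}$$

By (3.11), $\|nu^N\|_q\le C\eta^{1/2}$ for $2\le q\le6$. So $\|\psi\|_\infty\le C\eta^{1/2}$ by (2.3).

By (2.2),

$$\|\zeta_1\|_\infty\le C\|\zeta_1\|_{W^{1,4}}\le C(\|\nabla u\|_2+\|\nabla u\|_6)\|u^N\|_{12}.$$

The factor in parentheses is bounded in $L^2_t+L^{4/3}_t$. Moreover $\|u^N\|_{12}\le C\|\nabla u^N\|_2^{3/4}\|\nabla u^N\|_6^{1/4}$. By (3.11) and (3.12), this has norm at most $C\eta^{3/8}$ in $L^2_t\cap L^4_t$. Thus

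$$\int_0^T\|\zeta_1\|_{W^{1,4}}\le C\eta^{3/8}. \tag{3.15}$$

For every time interval $I$ of length at most $1$, (2.3), (3.7) and (3.8) give

$$\int_I\|\zeta_2\|_\infty\le C\Big(\int_I\|nr\|^2\Big)^{1/6}\le C\eta^{1/6}. \tag{3.16}$$

Finally $\int_0^T\|\nabla u^L\|_\infty\le C\varepsilon$ by (2.9). Integrating (3.14) along trajectories gives $\Theta(T)\le C(\varepsilon+\eta^{1/6})$. Together with (3.13), this improves (3.1) when $\varepsilon$ is small. ∎

We fix this $\varepsilon$ from now on.

## 4. Regularity and global strong solutions

**Proposition 5.** In the setting of Section 3, suppose that

$$\|\langle v\rangle^{12}F_0\|_\infty+\|\nabla u_0\|+\|\nabla n_0\|_{L^2\cap L^4}\le K_1.$$

Then the norms in Theorem 1(c) are bounded on $[0,T]$ in terms of $K,K_1,T,c_0,\gamma$, independently of $\inf n_0$.

*Proof.* In this proof constants may also depend on $K_1$ and $T$. By (2.7), $F\le C\langle v\rangle^{-12}$, so $a$ and $b$ are bounded. We have $\mathcal T\varphi=\operatorname{div}_vH$ with

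$$H=n\big(\nabla_v\varphi_1+(v-u)\varphi_1\big)+nM(\nabla_vg-u-ug).$$

By (3.3), (3.4) and (3.7), $\int_0^T\|H\|_{(3)}^2\le C$. Lemma 2 therefore bounds $a$ and $b$ in $L^2_tH^{1/4}$.

Multiplication by $u$ has norm at most $C\Lambda^{1/2}$ on $L^2$ and on $H^1$, hence on $H^{1/4}$. Thus

$$\int_0^T\big(\|b-au\|_\infty+\|b-au\|_{H^{1/4}}\big)\le C.$$

By (2.1),

$$\dot y_i=[u_j,R_{ij}]p-\partial_i\Delta^{-1}\big(((\gamma-1)p+\gamma c_0)\operatorname{div}u\big).$$

So (2.2) gives $\|\nabla\dot y\|\le C(\|\nabla u\|_6+\|\nabla u\|_2)$, which is bounded in $L^1(0,T)$.

Equation (3.9) reads $n\dot w-\Delta w=n(r-\dot y)$. By Duhamel's formula,

$$w(t)=-U(t,0)y(0)-\int_0^tU(t,s)(u+\dot y)(s)\,ds+\int_0^tU(t,s)(b-au)(s)\,ds.$$

Apply (2.10) to the first two terms and (2.11) to the third. This gives $\int_0^T\|\nabla w\|_\infty\le C$. Since $u=u^L+w+y$, (2.3) yields

$$\|\nabla u\|_\infty\le h(t)+C\log(e+\|\nabla n\|_4),\qquad\int_0^Th\le C. \tag{4.1}$$

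By (3.14), $\tilde n=ne^\psi$ satisfies

$$\partial_t\tilde n+u\cdot\nabla\tilde n=\tilde n(\zeta-p).$$

The quantity $\|\zeta\|_\infty+\|\nabla\zeta\|_2+\|\nabla\zeta\|_4$ is bounded in $L^1(0,T)$. For $\zeta_1$ use (3.15) and $\|\nabla\zeta_1\|_2\le C\|\nabla u\|_6\|nu^N\|_3$. For $\zeta_2$ use (3.7), (3.8) and (3.16). For $\operatorname{div}u^L$ use (2.10).

Let $\Phi=e+\|\nabla\tilde n\|_2+\|\nabla\tilde n\|_4$. Since $\|\psi\|_\infty+\|\nabla\psi\|_{L^2\cap L^4}\le C$, we have $\Phi\sim1+\|\nabla n\|_{L^2\cap L^4}$. Differentiating the equation for $\tilde n$ and using (4.1) gives

$$\Phi'\le h_1(t)\,\Phi\log\Phi,\qquad\int_0^Th_1\le C.$$

Hence $\Phi\le C$. The bounds on $u=u^L+w+y$ now follow from (4.1), (2.10) and (3.11). ∎

### Higher-order linear estimates

The following estimates require only the linear equations, with given coefficients. Their constants depend on $\inf n$, $\sup n$, $\sup_t\|\nabla n\|_4$ and, in (4.4), on $\|\langle v\rangle^{12}F\|_\infty$.

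Differentiating the continuity equation gives

$$\frac d{dt}\|\sigma\|_{H^2}\le C\big(\|\nabla u\|_\infty\|\sigma\|_{H^2}+\|\nabla u\|_{H^2}\big). \tag{4.2}$$

If $z_t-n^{-1}\Delta z=f$, then

$$\frac d{dt}\|z\|_{H^2}^2+c\|\nabla z\|_{H^2}^2\le C\big(\|z\|_{H^2}^2+\|f\|_{H^1}^2\big). \tag{4.3}$$

To see this, use the norm $\|z\|^2+\|\Delta z\|^2$ and test with $z+\Delta^2z$. The commutator is absorbed by means of $\|\nabla n\,\Delta z\|\le C\|\nabla n\|_4\|\Delta z\|^{1/4}\|\nabla\Delta z\|^{3/4}$.

For the kinetic equation put $e_i=\|\nabla_x^i\varphi\|_{(6)}$, $d_i=\|\nabla_x^i\nabla_v\varphi\|_{(6)}$ and $\mathsf D=\nabla_v+v$. The function $\nabla_x^i\varphi$ solves (2.4) with source $H_i$. Suppressing indices,

$$
\begin{aligned}
H_0&=-mM,\qquad H_1=\nabla n\,\mathsf D\varphi-\nabla m\,F,\\
H_2&=\nabla^2n\,\mathsf D\varphi+2\nabla n\,\mathsf D\nabla_x\varphi-\nabla^2m\,F-2\nabla m\,\nabla_x\varphi.
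\end{aligned}
$$

Apply the Gagliardo–Nirenberg inequalities in $x$ for each fixed $v$. In the terms without $\nabla_v$ use $|\varphi|+F\le C\langle v\rangle^{-12}$ and $\|\nabla_x\varphi\|_{L^4_x}^2\le C\langle v\rangle^{-12}\|\nabla_x^2\varphi\|_{L^2_x}$. This gives

$$
\begin{aligned}
\|H_1\|_{(6)}&\le C\big(d_0^{1/4}d_1^{3/4}+\|\nabla(n,m)\|\big),\\
\|H_2\|_{(6)}&\le C\|(\sigma,m)\|_{H^2}\big(1+e_2^{1/2}+d_1^{1/2}d_2^{1/2}+d_1^{1/4}d_2^{3/4}\big).
\end{aligned}\tag{4.4}
$$

Apply (2.6) successively for $i=0,1,2$, absorbing $d_i$ by Young's inequality. On a finite interval where $u$ is bounded in $L^2_tL^\infty$, we obtain:

**(K)** For $j=1,2$, a bound for $(\sigma,m)$ in $L^\infty_tH^j$ implies bounds for $e_i$ in $L^\infty_t$ and $d_i$ in $L^2_t$, for all $i\le j$.

**Lemma 6.** Regular data of any size have a unique strong solution on some interval $[0,T]$. The time $T$ depends only on upper bounds for their norms and for $1/\inf n_0$.

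*Proof.* Take $\bar u$ in the ball of radius $B$ of $L^\infty_tH^2\cap L^2_tH^3$. Solve the continuity equation with velocity $\bar u$, and then the kinetic equation with coefficients $(n,\bar u)$. Finally solve

$$u_t-n^{-1}\Delta u=f:=b-\bar u-a\bar u-\bar u\cdot\nabla\bar u-n^{-1}\nabla p.$$

For $T$ small in terms of $B$, characteristics and (4.2) give $n\ge\frac12\inf n_0$ and $\|\sigma\|_{H^2}\le\|\sigma(0)\|_{H^2}+1$. So the constants in (4.3) are independent of $B$. By (2.7) and (K), $\|f\|_{L^\infty H^1}\le C(B)$. Hence $\bar u\mapsto u$ preserves the ball if $B$ is large and then $T$ is small.

The ball is complete in the norm of $\mathcal W=L^\infty_tL^2\cap L^2_tH^1$. Let $\delta$ denote differences for two inputs. From

$$\partial_t\delta n+\operatorname{div}(\bar u_1\delta n)=-\operatorname{div}(n_2\delta\bar u)$$

we get $\|\delta n\|_{L^\infty L^2}\le C\sqrt T\|\delta\bar u\|_{\mathcal W}$.

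The difference $\delta\varphi$ solves (2.4) with $H=\delta n\,\mathsf D\varphi_2-\delta(n\bar u)F_2$. With $d_i$ computed for $\varphi_2$,

$$\|H\|_{(3)}\le C(1+d_1+d_2)(\|\delta n\|+\|\delta\bar u\|).$$

So (2.6) gives $\|\delta(a,b)\|_{L^\infty L^2}\le C\|\delta\bar u\|_{\mathcal W}$.

In the equation for $\delta u$, estimate $\delta(n^{-1})\Delta u_2$ in $L^2_tL^{6/5}$. Estimate the pressure term, which is the gradient of a function of $n$, in $L^2_tH^{-1}$. Estimate the other terms in $L^1_tL^2$. Each is at most $C\sqrt T\|\delta\bar u\|_{\mathcal W}$. Testing with $\delta u$ gives

$$\|\delta u\|_{\mathcal W}\le C\sqrt T\|\delta\bar u\|_{\mathcal W}.$$

The map is thus a contraction for small $T$. Time continuity of the fixed point follows from the linear equations. The same difference estimate gives uniqueness. ∎

### Continuation

Suppose that regular data satisfy (1.2) and that the maximal existence time $T^*$ is finite. By (3.2) and Proposition 5, the following are bounded on $[0,T^*)$:

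$$n,\quad 1/n,\quad\langle v\rangle^{12}F,\quad\|\nabla n\|_4,\quad\|(\sigma,u,m)\|_{H^1},\quad\int_0^t\|\nabla u\|_\infty.$$

By (K) with $j=1$, $\|r\|_{H^1}\le C(1+\|u\|_\infty)$. Hence $f=r-u\cdot\nabla u-n^{-1}\nabla p$ satisfies

$$\|f\|_{H^1}\le C(1+\|u\|_\infty)\big(1+\|(\sigma,u)\|_{H^2}\big).$$

Now (4.2), (4.3) and Gronwall's lemma bound $\|(\sigma,u)\|_{H^2}$. Then (K) with $j=2$ bounds $e_2$. Lemma 6 extends the solution beyond $T^*$, a contradiction. So the strong solution is global.

## 5. Decay

Introduce the Hermite moments

$$\Gamma_{ij}=\int(v_iv_j-\delta_{ij})\varphi\,dv,\qquad Q_{ijk}=\int h_{ijk}\varphi\,dv,\qquad Z_{ijkl}=\int v_lh_{ijk}\varphi\,dv,$$

where $h_{ijk}=v_iv_jv_k-v_i\delta_{jk}-v_j\delta_{ik}-v_k\delta_{ij}$. Their squared $L^2$ norms are at most $CY$. Let $\mathbf U_0$ be the initial value of $(\sigma,m,a,b,\Gamma,Q)$.

**Proposition 7.** The global strong solutions constructed above satisfy

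$$Y(t)\le C(1+t)^{-3/2}+C\int_0^t(1+t-s)^{-3/2}J_0(s)\,ds,\qquad J_0(t)=\int_{|\xi|\le1}e^{-c|\xi|^2t}|\hat{\mathbf U}_0|^2\,d\xi. \tag{5.1}$$

*Proof.* Taking moments in (1.1) gives

$$
\begin{aligned}
&\sigma_t+\operatorname{div}m=0,\qquad a_t+\operatorname{div}b=0,\\
&m_t+\gamma c_0\nabla\sigma-\Delta m=b-m+\mathsf n_0+\operatorname{div}\mathsf n_1-\Delta(\sigma u),\\
&b_t+\nabla a+\operatorname{div}\Gamma=-nr=m-b-\mathsf n_0,\\
&\Gamma_t+\nabla b+\nabla b^{\mathsf T}+\operatorname{div}Q+2\Gamma=\mathsf n_2,\\
&Q_t+\operatorname{div}Z+3Q=\mathsf n_3,
\end{aligned}\tag{5.2}
$$

where

$$\mathsf n_0=\sigma b-am,\qquad\mathsf n_1=-m\otimes u-(p-\gamma c_0\sigma)\mathrm{Id},\qquad\mathsf n_2=m\otimes b+b\otimes m-2\sigma\Gamma,$$

$$(\mathsf n_3)_{ijk}=m_i\Gamma_{jk}+m_j\Gamma_{ik}+m_k\Gamma_{ij}-3\sigma Q_{ijk}.$$

Each $\mathsf n_i$ has $L^1$ norm at most $CY$.

Let $\omega(t)=e^{-ct}(1+\Lambda(t))$ with $c$ small. By (3.2) and (3.8),

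$$\int_{V_t}\Big(|u|^2+\int g^2M\,dv\Big)dx\le C\omega. \tag{5.3}$$

Splitting into $V_t$ and its complement also gives $\|\sigma u\|_1^2\le C(Y^2+\omega)$.

Let $\rho\in(0,1]$ be a frequency cutoff. Until it is fixed at the end, constants are independent of $\rho$. Put

$$J(t)=\int_{|\xi|\le\rho}|(\hat\sigma,\hat m,\hat a)|^2\,d\xi,\qquad\kappa(t)=\rho^2(1+\rho^2t)^{-3/2}.$$

For convolution on $[0,\infty)$ we have $\kappa*\kappa\le C\kappa$ and $\kappa*\omega\le C\kappa$.

**Step 1: low frequencies.** For $|\xi|\le1$ define

$$
\begin{aligned}
\mathsf e&=\gamma c_0|\hat\sigma|^2+|\hat m|^2+|\hat a|^2+|\hat b|^2+\tfrac12|\hat\Gamma|^2,\\
\mathsf d&=|\xi|^2|\hat m|^2+|\hat b-\hat m|^2+|\hat\Gamma|^2,\\
\mathsf j&=\operatorname{Re}\big(\overline{i\xi\hat\sigma}\cdot\hat m+\overline{i\xi\hat a}\cdot\hat b\big).
\end{aligned}
$$

In $\mathsf e'$ the first-order linear terms cancel, except the one containing $Q$. The term $\hat{\mathsf n}_0$ is paired with $\hat m-\hat b$. The other sources in the $m$ equation carry a factor $|\xi|$. Since $Y^2\le CY$, Young's inequality gives

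$$
\begin{aligned}
\mathsf e'+\mathsf d&\le C|\xi|^2|\hat Q|^2+C(Y+\omega),\\
\mathsf j'+c|\xi|^2(|\hat\sigma|^2+|\hat a|^2)&\le C\mathsf d+C(Y+\omega),\\
(|\hat Q|^2)'+|\hat Q|^2&\le C|\xi|^2|\hat Z|^2+C(Y+\omega).
\end{aligned}
$$

For $\nu$ small and $A_1$ large, $\mathcal L=\mathsf e+\nu\mathsf j+A_1|\xi|^2|\hat Q|^2$ therefore satisfies $\mathcal L\ge\mathsf e/2$ and

$$\mathcal L'+c|\xi|^2\mathcal L\le C|\xi|^4|\hat Z|^2+C(Y+\omega).$$

Integrate in time and over $|\xi|\le\rho$, using

$$\sup_{|\xi|\le\rho}|\xi|^4e^{-c|\xi|^2t}+\int_{|\xi|\le\rho}e^{-c|\xi|^2t}\,d\xi\le C\rho\,\kappa(t).$$

We obtain

$$J\le CJ_0+C\kappa+C\rho\,\kappa*Y. \tag{5.4}$$

**Step 2: high frequencies.** Write $g=a_g+b_g\cdot v+g^\perp$, orthogonally in $L^2(M\,dv)$. The Gaussian Poincaré inequality gives

$$\int|\nabla_vg-u|^2M\,dv\ge|b_g-u|^2+\int|g^\perp|^2M\,dv.$$

Put $D_*=D+\Lambda E+\omega$. Use this inequality outside $V_t$ and (5.3) on $V_t$. With (3.4) and (3.6), we get

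$$\|b-u\|^2+\|g^\perp\|_{M,2}^2+\|\Gamma\|^2+\|nr\|^2+\|m\otimes u\|^2\le CD_*.$$

Also $\|m-u\|\le\|\sigma\|_3\|u\|_6\le C\|\nabla u\|$. Splitting $u$ at frequency $\rho$ gives

$$\|(u,m,b)\|^2\le C(J+\rho^{-2}D_*),\qquad E\le C\big(\|(\sigma,a)\|^2+J+\rho^{-2}D_*\big).$$

Let $f^\sharp$ be the part of $f$ with frequencies $|\xi|>\rho$. Put

$$\mathcal Bf=\nabla(-\Delta)^{-1}f^\sharp,\qquad I=\int(m\cdot\mathcal B\sigma+b\cdot\mathcal Ba).$$

We have $\|\mathcal Bf\|\le\rho^{-1}\|f\|$ and $\|\nabla\mathcal Bf\|\le\|f\|$. The equations for $\sigma,m,a,b$ give

$$
\begin{aligned}
I'\le{}&-\int p\,\sigma^\sharp-\|a^\sharp\|^2+C\|(m,b)\|^2\\
&+C\big(\|\nabla u\|+\|m\otimes u\|+\|\Gamma\|+\rho^{-1}\|nr\|\big)\|(\sigma,a)\|.
\end{aligned}
$$

Since $\int p\,\sigma^\sharp\ge\frac{c_0}2\|\sigma\|^2-CJ$, it follows that

$$I'+cE\le CJ+C\rho^{-2}D_*.$$

For small $\nu$, independent of $\rho$, the functional $\mathcal E=E+e^{-ct}+\nu\rho^2I$ is comparable to $E+e^{-ct}$, and so controls $Y$. By (3.6),

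$$\mathcal E'+c\rho^2\mathcal E\le C\Lambda\mathcal E+C\rho^2J+C\omega.$$

Since $\int_0^\infty\Lambda\le1$ and $\rho^2e^{-c\rho^2t}\le C\kappa(t)$, we obtain

$$Y\le C\rho^{-2}\kappa+C\kappa*J. \tag{5.5}$$

**Step 3: conclusion.** Inserting (5.4) into (5.5) gives

$$Y\le C\rho^{-2}\kappa+C\kappa*J_0+C_1\rho\,\kappa*Y.$$

Let $C_2$ be such that $\kappa*\kappa\le C_2\kappa$, and fix $\rho$ with $C_1C_2\rho\le1/2$. Iterate the inequality. The remainder tends to zero because $Y$ is bounded, and the resulting geometric series gives (5.1). ∎

## 6. Proof of Theorem 1

For regular data take the global strong solution of Section 4. It satisfies (a), (c) and (5.1).

### General data

Let $\vartheta_j$ be a standard mollifier in $x$, and put

$$n_0^j=1+(1-\tfrac1j)\,\vartheta_j*(n_0-1),\qquad u_0^j=\vartheta_j*u_0,$$

$$F_0^j=M+\vartheta_j*\big(\mathbf 1_{|v|\le j}\min(F_0-M,j)\big).$$

These data are regular and satisfy (1.2) for large $j$. Moreover $Y_0^j\to Y_0$ and $\mathbf U_0^j\to\mathbf U_0$ in $L^2$. Under the hypotheses of (c), they satisfy the assumption of Proposition 5 uniformly in $j$.

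We pass to the limit by Lions's argument [9]. On every finite time interval, Section 3 bounds

- $u^j$ in $L^2_t(H^1\cap L^\infty)$, using $\|u\|^2\le2Y+|V_t|\|u\|_\infty^2$;
- $\sigma^j$, $m^j$ and $\langle v\rangle^6\varphi^j$ in $L^\infty_tL^2$;
- $\operatorname{div}u^j-p^j$ in $L^{4/3}_tH^1$, by (2.9) and (3.11).

Let $\beta(n)=n\log n-n+1$, so that $0\le\beta(n)\le\sigma^2$. The approximate solutions satisfy

$$\partial_t\beta(n)+\operatorname{div}(\beta(n)u)+\sigma\operatorname{div}u=0. \tag{6.1}$$

Pass to a subsequence along which all these quantities converge weakly, and denote weak limits of nonlinear terms by bars. By the equations and the Arzelà–Ascoli theorem, the functions $\sigma^j$, $m^j$, $\beta(n^j)$, $a^j$, and the averages of $\varphi^j$ against test functions of $v$, converge strongly in $C_tH^{-1}_{\rm loc}$. Their products with $u^j$ and with $\operatorname{div}u^j-p^j$ therefore converge in distributions to the products of the limits.

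In particular $(n,u)$ solves the continuity equation. Since $n$ is bounded and $u\in L^2_tH^1$, it is a renormalized solution [18], so it also satisfies (6.1). The defect $\mathfrak d=\overline{\beta(n)}-\beta(n)\ge0$ lies in $L^\infty_t(L^1\cap L^\infty)$, vanishes initially, and satisfies

$$\partial_t\mathfrak d+\operatorname{div}(\mathfrak du)=-\big(\overline{\sigma\operatorname{div}u}-\sigma\operatorname{div}u\big)=-\big(\overline{\sigma p}-\sigma\bar p\big)\le0.$$

The last inequality holds because $P$ is increasing. Since $\mathfrak du\in L^1_{t,x}$, integration in $x$ gives $\mathfrak d=0$. By strict convexity of $\beta$, $n^j\to n$ in $L^q_{\rm loc}$ for every $q<\infty$.

This identifies the pressure and the terms $n^jF^j$ and $n^jb^j$. The products of $u^j$ with $a^j$, or with velocity averages of $\varphi^j$, are bounded in $L^2_{t,x}$ and converge weakly. They may therefore be multiplied by $n^j$ as well. So the limit solves (1.1) with the given data.

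The bounds in (a) and (c), and inequality (5.1), pass to the limit by lower semicontinuity.

### Upper bounds in (b)

By dominated convergence $J_0(t)\to0$, so (5.1) gives $Y(t)\to0$. Under the $L^q$ hypothesis we have $\mathbf U_0\in L^q$. The Hausdorff–Young and Hölder inequalities then give $J_0(t)\le C'(1+t)^{-3(1/q-1/2)}$. The exponent $3(1/q-1/2)$ is at most $3/2$, so (5.1) gives the same bound for $Y$.

### Lower bound in (b)

Let $q=1$. In this part constants depend on the data. The equations (5.2) hold for the limit solution because $\langle v\rangle^6\varphi\in L^\infty_tL^2$.

Let $\mathbb P$ be the projection orthogonal to $\xi$, and put $\mathbf p=\mathbb P(\hat m+\hat b)$. Then

$$\partial_t\mathbf p=-|\xi|^2\mathbb P\hat u-i\,\mathbb P\big((\widehat{m\otimes u}+\hat\Gamma)\xi\big).$$

Write $|\cdot|_\rho$ for the norm of $L^2(|\xi|\le\rho)$, where $\rho\le1$ is again a free parameter. By (a) and the upper bound,

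$$\int_0^\infty Y\le C,\qquad\int_0^t\big(Y^{1/2}+\|u\|\big)\le C(1+t)^{1/4}.$$

The damped equation for $\Gamma$ in (5.2) then gives

$$\int_0^t|\hat\Gamma|_\rho\le C\rho^{3/2}+C\rho(1+t)^{1/4}.$$

Hence

$$|\mathbf p(t)-\mathbf p(0)|_\rho\le C\big(\rho^{5/2}+\rho^2(1+t)^{1/4}\big).$$

At $t=0$ the function $\hat m+\hat b$ is continuous and nonzero at $\xi=0$. So $|\mathbf p(0)|_\rho\ge c\rho^{3/2}$ for small $\rho$. Choose $\rho=\theta(1+t)^{-1/2}$ with $\theta$ small and fixed. The error is then at most $C\theta^{1/2}\rho^{3/2}$, and

$$Y(t)\ge c|\mathbf p(t)|_\rho^2\ge c'(1+t)^{-3/2}.$$

### Uniform convergence in (d)

Existence and uniqueness were proved in Section 4, and the lower bound on $n$ is (3.2). It remains to show that $\|n-1\|_\infty\to0$.

The functional differentiated in (3.10) is bounded, and its derivative has an integrable upper bound. It therefore has a limit as $t\to\infty$. Since $Y\to0$, the norm $\|\nabla u^N\|$ also has a limit, which is zero by (3.11). By (2.3) and interpolation, $\|\psi(t)\|_\infty\to0$. By (2.9), (3.7), (3.15) and (3.16),

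$$\int_t^{t+1}\|\zeta\|_\infty\to0.$$

By (3.2) we can write $p=\mu\log n$, with $\mu(t,x)$ between two positive constants. By (3.14), $\ell=\log n+\psi$ satisfies

$$\dot\ell+\mu\ell=\zeta+\mu\psi.$$

Integrating along trajectories gives $\|\ell(t)\|_\infty\to0$. Hence $\|n(t)-1\|_\infty\to0$. ∎
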